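\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newenvironment{Pf}{\noindent{\sc Proof:}\ }{\qed\medskip}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mL}{\mathcal L}
\newcommand{\Sn}{\Sigma_n}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sumabd}{\sum_{\substack{ad=n\\ 0\leq b<d}}}

\title{A short proof of Ganter's formula for equivariant Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on generalized Moonshine}
Generalized Moonshine \cite{Nor87} is about functions $f(g,h;\tau)$, where $g$ and $h$ are commuting elements of the Monster and $\tau$ lies in the upper half plane. In what follows, any finite group $G$ may take the place of the Monster. We write $C_g$ for the centralizer of $g$, and we set $e(x)=e^{2\pi ix}$ and $q^r=e(r\tau)$.

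On the untwisted sector $g=1$, such a function is the character of a {\em McKay-Thompson series} $F$, a Laurent series in $q$ with coefficients in the representation ring $R(G)$. The {\em twisted Hecke operators} are given by
\begin{equation}\label{moonshine-Eqn}
  \widehat T_nF(\tau)=\frac1n\sumabd(\psi^aF)\left(\frac{a\tau+b}{d}\right),
\end{equation}
where the Adams operation $\psi^a$ acts on the coefficients. Replicability of $F$ means that $n\widehat T_nF$ is the $n^{th}$ Faber polynomial $\Phi_n(F)$ for every $n$. So on replicable series, \eqref{moonshine-Eqn} is the operator $\frac1n\Phi_n$ of \cite[1.1]{Gan09}.

\subsection{Background on equivariant elliptic cohomology and statement of results}
Ganter \cite{Gan09} compares \eqref{moonshine-Eqn} with two definitions from topology.

In the {\em geometric} one, $f$ belongs to the twisted equivariant elliptic cohomology of a point, in the sense of Ginzburg, Kapranov and Vasserot \cite{GKV95}. This means that $f$ is a section of the Freed-Quinn line bundle $\mL^\alpha$ on the moduli stack of $G$-bundles over complex elliptic curves, for a cocycle $\alpha\in Z^3(BG;\RR/\ZZ)$. The operator $T_n$ is pull-push along the Hecke correspondence.

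In the {\em combinatorial} one, $f$ belongs to Devoto's equivariant Tate $K$-theory of a point \cite{Dev96}. Following Ando \cite{And95}, one sets
\begin{equation}\label{combinatorial-Eqn}
  T_nf(g,h;\tau)=\frac1n\sum_{[\sigma,\rho]}P_nf\bigl((g,\sigma),(h,\rho);\tau\bigr).
\end{equation}
Here $P_n$ is the power operation of \cite{Gan07}, and $[\sigma,\rho]$ ranges over the conjugacy classes of commuting pairs in $\Sn$ that generate a transitive subgroup.

We give a short, self-contained proof of the main theorem of \cite{Gan09}.

\begin{Thm}[{Ganter \cite[Thm.~1.3]{Gan09}}]\label{main-Thm}
  Let $G$ be a finite group and $n\geq1$. The formula
  \begin{equation}\label{main-Eqn}
    T_nf(g,h;\tau)=\frac1n\sumabd f\left(g^d,g^{-b}h^a;\frac{a\tau+b}{d}\right)
  \end{equation}
  computes
  \begin{enumerate}
  \item the geometric Hecke operator, for every $\alpha$ and every section $f$ of $\mL^\alpha$;
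  \item the combinatorial Hecke operator, for every $f$ on which $P_n$ is defined, virtual coefficients and a pole at $q=0$ being allowed;
  \item the twisted Hecke operator on McKay-Thompson series, if $g=1$.
  \end{enumerate}
\end{Thm}

The statement is to be read as in \cite[Prop.~6.3]{Gan09}. That proposition has the factor $\frac1n$, which the introduction of \cite{Gan09} omits. Moreover, for $\alpha\neq0$ the summands lie in different lines, and each is carried to the fibre of $(\mL^\alpha)^{\otimes n}$ by its isogeny. Proposition \ref{geometric-Prop} makes this explicit, and Proposition \ref{untwisted-Prop} shows that no phases result when $g=1$.

The original proof is spread over two papers. For (1), \cite{Gan09} compares the lines by means of invariant chains and functors on groupoids of classifying maps, and analyzes the correspondence through bundles with abelian structure group. Part (2) is taken from \cite{Gan07}. There the loop spaces of symmetric powers are decomposed, and each summand of \eqref{combinatorial-Eqn} is rewritten as a pull-back of an Adams operation applied to a rescaled class. A later account \cite[3.8]{Gan13} goes through the generating function of the symmetric powers. Carnahan \cite[\S1]{Car10} has a brief derivation of (1) for $\alpha=0$, and Persson and Volpato \cite{PV14} treat general $\alpha$ with explicit cocycle phases.

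Two observations let us do without these constructions.

\begin{itemize}
\item If the classifying map $\kappa$ of the bundle is kept as a variable, a section of $\mL^\alpha$ is an ordinary function, and transport along an isogeny $\phi$ is the substitution $\kappa\mapsto\kappa\circ\phi$. The twisted case then needs only one more fact than the untwisted case: $\phi$ has degree $n$.
\item Part (2) can be proved inside $G\times\Sn$, without analyzing wreath products. It follows from one trace computation and the relation
$$(h,\rho)^a=(g^{-b}h^a,1)\,(g,\sigma)^b.$$
\end{itemize}

From the papers above we take only definitions. The simplification lies in what is removed, and the remaining ingredients are familiar ones. The papers \cite{Gan07} and \cite{Gan13} also treat arbitrary $G$-spaces. That generality is not part of Theorem \ref{main-Thm}, and we do not reprove it.

\subsection{Acknowledgements}
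Summing over sublattices is the classical approach to Hecke operators \cite[VII.5]{Ser73}, and Carnahan used it in the equivariant setting. That a covering of degree $n$ multiplies the twist by $n$ is the idea behind \cite[Prop.~2.6]{Gan09}. The trace of a cyclic permutation of tensor factors is the mechanism of Atiyah's description of the Adams operations \cite{Ati66}, and it also underlies the computation in \cite{Gan07}. Its use for long strings is due to Dijkgraaf, Moore, Verlinde and Verlinde \cite{DMVV97}; see also Bantay \cite{Ban98} and Tuite \cite{Tui08}. Barthel, Berwick-Evans and Stapleton \cite{BBS20} develop power operations systematically in terms of covers of tori.

\section{Principal bundles over complex elliptic curves}

\subsection{Monodromy}
Let $\Lambda=\langle-1,\tau\rangle$ and $E_\tau=\CC/\Lambda$, so that $\pi_1(E_\tau)=\Lambda$. We give the point $-x+y\tau$ of $E_\tau$ the coordinates $(x,y)\in(\RR/\ZZ)^2$. A map $\kappa\colon E_\tau\to BG$ has {\em monodromy} $(g,h)$ if the induced homomorphism $\Lambda\to G$ sends $-1$ to $g$ and $\tau$ to $h$. The pair is defined up to conjugation, and it determines the homotopy class of $\kappa$.

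\subsection{Sections of $\mL^\alpha$}
As in \cite[2.2]{Gan09}, we take $\alpha$ to be a singular cocycle vanishing on the $2$-skeleton $BG^{(2)}$. Every class has such a representative, because $H^3(BG^{(2)};\RR/\ZZ)=0$. By a {\em classifying map} on an elliptic curve $E$ we mean a map $\kappa\colon E\to BG^{(2)}$. Let $I=[0,1]$, and let $H\colon I\times E\to BG$ be a homotopy between classifying maps. Then $H^*\alpha$ vanishes on $\partial I\times E$, so we can evaluate it on the relative fundamental class:
$$
  \alpha(H):=\bigl\langle H^*\alpha,[I\times E]\bigr\rangle\in\RR/\ZZ.
$$

The Freed-Quinn line of a $G$-bundle $P\to E$ is defined as follows (\cite{FQ93}, \cite[Construction~2.5]{Gan09}). Its vectors are the complex functions on the set of $G$-maps $P\to EG$ covering classifying maps that change by the factor $e(\alpha(H))$ along each $G$-homotopy covering a homotopy $H$. Isomorphisms of bundles act by precomposition.

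A $G$-map $P\to EG$ covering $\kappa$ is the same thing as an isomorphism $P\cong\kappa^*EG$, and every homotopy of $\kappa$ lifts. So $P$ can be left out of the notation, and the definition of a section takes the following form.

\begin{Def}\label{section-Def}
  A {\em section of $\mL^\alpha$} is a complex valued function $f(E,\kappa)$ of an elliptic curve and a classifying map on it, such that
  \begin{enumerate}
  \renewcommand{\labelenumi}{(\alph{enumi})}
  \item $f(E',\kappa\circ\iota)=f(E,\kappa)$ for each isomorphism of elliptic curves $\iota\colon E'\to E$;
  \item $f(E,\kappa_1)=e(\alpha(H))\,f(E,\kappa_0)$ for each homotopy $H$ from $\kappa_0$ to $\kappa_1$;
  \item $f(E_\tau,\kappa)$ is holomorphic in $\tau$ when $\kappa$ is fixed as a function of $(x,y)$.
  \end{enumerate}
\end{Def}

If $\kappa$ has monodromy $(g,h)$, then evaluation at $\kappa$ trivializes the line over $(g,h;\tau)$, and $f(E_\tau,\kappa)$ is the value $f(g,h;\tau)$ in this trivialization. For $\alpha=0$, the choice of $\kappa$ does not matter. Multiplication of functions identifies $(\mL^\alpha)^{\otimes n}$ with $\mL^{n\alpha}$.

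\section{Symmetric groups and coverings}
A commuting pair $(\sigma,\rho)$ in $\Sn$ turns $\{1,\dots,n\}$ into a $\Lambda$-set, with $-1$ acting as $\sigma$ and $\tau$ as $\rho$. By covering space theory, conjugacy classes of transitive pairs thus correspond to isomorphism classes of connected $n$-fold coverings of $E_\tau$. Hence a single enumeration serves for both (1) and (2).

\begin{Lem}\label{lattice-Lem}
  These classes are indexed by the triples of integers $(a,b,d)$ with $ad=n$ and $0\leq b<d$. The class with index $(a,b,d)$ has the following descriptions.
  \begin{enumerate}
  \renewcommand{\labelenumi}{(\roman{enumi})}
  \item The covering has $n$ automorphisms. With $\tau'=(a\tau+b)/d$, it is
  $$
    \phi_{a,b,d}\colon E_{\tau'}\to E_\tau,\qquad z\mapsto dz,
    \qquad\text{that is,}\quad(x,y)\mapsto(dx-by,\,ay).
  $$
  \item The permutation $\sigma$ consists of $a$ cycles of length $d$, which $\rho$ permutes cyclically, and $\rho^a=\sigma^b$.
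  \end{enumerate}
\end{Lem}

\begin{Pf}
  Since $\Lambda$ is abelian, a transitive $\Lambda$-set with $n$ elements is isomorphic to $\Lambda/\Lambda'$ for a unique sublattice $\Lambda'$ of index $n$, and its automorphisms are the $n$ translations. Let $d>0$ generate $\Lambda'\cap\ZZ$, and let $a\tau$, with $a>0$, generate the image of $\Lambda'$ in $\Lambda/\ZZ$. There is exactly one $b$ with $0\leq b<d$ and $a\tau+b\in\Lambda'$. Then $\Lambda'=\langle-d,a\tau+b\rangle$, which has index $ad$, and every triple arises in this way.

  The covering is $\CC/\Lambda'\to\CC/\Lambda$, and $\Lambda'=d\cdot\langle-1,\tau'\rangle$. This gives (i). The cycles of $\sigma$ have length $[\ZZ:\Lambda'\cap\ZZ]=d$. They are the elements of $\Lambda/(\ZZ+\Lambda')$, a cyclic group of order $a$ generated by $\tau$. Finally, $a\tau+b\in\Lambda'$ acts as $\rho^a\sigma^{-b}$, and it acts trivially. This gives (ii).
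\end{Pf}

\section{Hecke operators and power operations}

\subsection{The Hecke correspondence}
A point of the Hecke correspondence is a $G$-bundle $P\to E$ together with a connected $n$-fold covering $\phi\colon E'\to E$. The geometric Hecke operator evaluates $f$ at $\phi^*P$, returns to $P$ by composing classifying maps with $\phi$, and sums over the isomorphism classes of $\phi$ with weights $1/|\Aut(\phi)|$ (see \cite[5.2, 6.1]{Gan09}). In the terms of Definition \ref{section-Def},
\begin{equation}\label{geometric-Eqn}
  T_nf(E,\kappa)=\sum_{[\phi]}\frac{f(E',\kappa\circ\phi)}{|\Aut(\phi)|}.
\end{equation}
Any point over $0$ may serve as the origin of $E'$. Indeed, two such points differ by a deck transformation, which does not change $\kappa\circ\phi$. So by (a), each summand depends only on $[\phi]$.

\begin{Prop}\label{geometric-Prop}
  Let $f$ be a section of $\mL^\alpha$. Then $T_nf$ is a section of $\mL^{n\alpha}$. Formula \eqref{main-Eqn} holds when its left-hand side is evaluated at any $\kappa$ with monodromy $(g,h)$, and its summands at the maps $\kappa\circ\phi_{a,b,d}$.
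\end{Prop}

\begin{Pf}
  By Lemma \ref{lattice-Lem}(i), equation \eqref{geometric-Eqn} reads
  $$
    T_nf(E_\tau,\kappa)=\frac1n\sumabd f\bigl(E_{(a\tau+b)/d},\,\kappa\circ\phi_{a,b,d}\bigr).
  $$
  On fundamental groups, $\phi_{a,b,d}$ sends $-1$ to $-d$ and $\tau'$ to $a\tau+b$. So $\kappa\circ\phi_{a,b,d}$ has monodromy $(g^d,g^{-b}h^a)$, and we have \eqref{main-Eqn}.

  We check that $T_nf$ is a section. Condition (a) holds because isomorphic curves have the same coverings. Condition (c) holds because the coordinate expression of $\phi_{a,b,d}$ does not involve $\tau$. Since $\id_I\times\phi$ has degree $n$, we have
  $$
    \alpha\bigl(H\circ(\id_I\times\phi)\bigr)=n\,\alpha(H).
  $$
  Hence each summand of \eqref{geometric-Eqn} satisfies (b) for the cocycle $n\alpha$.
\end{Pf}

\subsection{Power operations in Tate $K$-theory}
An element $f$ of Devoto's theory, with $q$ inverted, gives for each $g$ a Laurent series $\sum_mV_{g,m}q^m$, where $m\in\frac1{|g|}\ZZ$ and the $V_{g,m}$ are virtual representations of $C_g$. The power operations are defined on the subring of those $f$ for which $g$ acts on $V_{g,m}$ by the scalar $e(m)$. We realize virtual representations as $\ZZ/2$-graded ones. Writing $\Str$ for the supertrace, we then have
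$$
  f(g,h;\tau)=\sum_m\Str(h\mid V_{g,m})\,q^m.
$$
This is a formal series. Replacing $\tau$ by $(a\tau+b)/d$ means replacing $q^m$ by $e(bm/d)\,q^{am/d}$.

Here is the definition of $P_nf$ from \cite{Gan07} and \cite[\S3]{Gan13}, restricted to the diagonal subgroup $G\times\Sn$ of $G\wr\Sn$.

\begin{Def}\label{power-Def}
  The sector of $P_nf$ at $(g,\sigma)$ is the graded tensor product
  $$W=\bigotimes_OW_O,$$
  taken over the cycles $O$ of $\sigma$, where the degree is the exponent of $q$. An element $(k,\pi)$ of $C_g\times C_\sigma$ acts through isomorphisms $W_O\to W_{\pi O}$ that preserve degree and parity. The factors are then reordered with the Koszul sign rule, as for Atiyah's operations \cite{Ati66}. If $O$ has length $d$, then
  \begin{enumerate}
  \renewcommand{\labelenumi}{(\roman{enumi})}
  \item the part $W_{O,m/d}$ of degree $m/d$ is $V_{g^d,m}$, as a representation of $C_g\times1$;
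  \item the element $(g,\sigma)$ acts on $W_{O,m/d}$ by the scalar $e(m/d)$.
  \end{enumerate}
\end{Def}

In Ganter's notation, $W_O$ is the $g^d$-sector of $f$ with $q$ rescaled to $q^{1/d}$, and $(g,\sigma)$ is the $d^{th}$ root of $g^d$ that she adjoins to its centralizer \cite[3.2]{Gan13}. Only the properties listed above will be used.

For completeness, here is a direct construction. Let $W_{O,m/d}$ be the $e(m/d)$-eigenspace of $(g,\sigma)$ in $V_{g^d,m}\otimes\CC[O]$, and let $(k,\pi)$ act as $k\otimes\pi$. Then (ii) is automatic. Since $(g,\sigma)^d$ acts by $e(m)$, such an eigenvector is freely determined by its component at one point of $O$, which gives (i).

\begin{Prop}\label{power-Prop}
  Let $(\sigma,\rho)$ be a transitive pair with index $(a,b,d)$. Then
  $$
    P_nf\bigl((g,\sigma),(h,\rho);\tau\bigr)=f\left(g^d,g^{-b}h^a;\frac{a\tau+b}{d}\right).
  $$
  Consequently, the operator \eqref{combinatorial-Eqn} is given by \eqref{main-Eqn}.
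\end{Prop}

\begin{Pf}
  Put $R=(h,\rho)$ and fix a cycle $O$ of $\sigma$. By Lemma \ref{lattice-Lem}(ii),
  $$
    W=W_O\otimes W_{\rho O}\otimes\dots\otimes W_{\rho^{a-1}O}
    \qquad\text{and}\qquad
    R^a=(g^{-b}h^a,1)\,(g,\sigma)^b.
  $$
  The operator $R^a$ preserves $W_O$ and has finite order. So $W_O$ has a basis of homogeneous eigenvectors $w_j$ of $R^a$. Let $w_j$ have eigenvalue $\lambda_j$, degree $r_j$ and parity $\varepsilon_j$. The tensors
  $$
    [j_0,\dots,j_{a-1}]:=w_{j_0}\otimes Rw_{j_1}\otimes\dots\otimes R^{a-1}w_{j_{a-1}}
  $$
  form a basis of $W$, and
  $$
    R\,[j_0,\dots,j_{a-1}]=\pm\lambda_{j_{a-1}}\,[j_{a-1},j_0,\dots,j_{a-2}].
  $$
  Hence only the tensors $[j,\dots,j]$ contribute to the supertrace of $R$. For such a tensor, the sign above is $(-1)^{(a-1)\varepsilon_j}$, the parity is $a\varepsilon_j$, and the degree is $ar_j$. Its contribution is therefore $(-1)^{\varepsilon_j}\lambda_jq^{ar_j}$. Summing over $j$, we obtain
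  \begin{align*}
    P_nf\bigl((g,\sigma),(h,\rho);\tau\bigr)
    &=\sum_m\Str\bigl(R^a\mid W_{O,m/d}\bigr)\,q^{am/d}\\
    &=\sum_m\Str\bigl(g^{-b}h^a\mid V_{g^d,m}\bigr)\,e(bm/d)\,q^{am/d}.
  \end{align*}
  The second equality is the formula for $R^a$ combined with Definition \ref{power-Def}(i) and (ii). The last series is $f(g^d,g^{-b}h^a;(a\tau+b)/d)$. The final claim follows by summing over the classes listed in Lemma \ref{lattice-Lem}.
\end{Pf}

\subsection{The untwisted sector}
Over $(1,h;\tau)$, the standard trivialization of $\mL^\alpha$ is evaluation at a map $\kappa(x,y)=c(y)$, where $c$ is a loop in $BG^{(2)}$ representing $h$. It does not depend on $c$. For a homotopy of loops yields a homotopy $H$ that factors through $I\times S^1$, and $\alpha(H)=0$ because $H_3(I\times S^1,\partial I\times S^1)=0$.

\begin{Prop}\label{untwisted-Prop}
  Let $f(1,h;\tau)$ be the character of a McKay-Thompson series $F$. Then the character of $\widehat T_nF$ is given by \eqref{main-Eqn} with $g=1$. For every $\alpha$, the geometric operator is given on the untwisted sector by this same formula, with all values taken in the standard trivializations.
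\end{Prop}

\begin{Pf}
  The character of $\psi^aV$ at $h$ is the character of $V$ at $h^a$. So the character of \eqref{moonshine-Eqn} at $h$ is
  $$
    \frac1n\sumabd f\left(1,h^a;\frac{a\tau+b}{d}\right),
  $$
  which is the first claim. For the second, apply Proposition \ref{geometric-Prop} to $\kappa(x,y)=c(y)$. We have $\kappa\circ\phi_{a,b,d}(x,y)=c(ay)$, and this map defines the standard trivialization for $(1,h^a)$.
\end{Pf}

Propositions \ref{geometric-Prop}, \ref{power-Prop} and \ref{untwisted-Prop} are parts (1), (2) and (3) of Theorem \ref{main-Thm}, so its proof is complete.

\end{document}
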